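\documentclass[12pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage[a4paper,margin=3cm]{geometry}
\usepackage{lmodern,amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Reel}{Re}
\DeclareMathOperator{\Imag}{Im}

\newtheorem{Proposition}{Proposition}[section]
\newtheorem{Theorem}[Proposition]{Theorem}
\newtheorem{Lemma}[Proposition]{Lemma}
\theoremstyle{definition}
\newtheorem*{Remark}{Remark}

\title[Free Fokker-Planck equation]{An Elementary Proof of Convergence for the Double-Well Free Fokker-Planck Equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Donati-Martin, Groux and Ma\"ida proved that, for the potential $V(x)=\frac14x^4+\frac c2x^2$ with $c\ge-2$, the solution of the free Fokker-Planck equation with compactly supported initial condition converges to the equilibrium measure in every Wasserstein distance. We give a short proof of this theorem from the weak formulation alone. A smoothed entropy replaces the regularity theory of free diffusions, and the limit is identified by comparing the coefficients of a polynomial of degree six.
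\end{abstract}

\maketitle

\textbf{AMS 2020 Subject Classification.} 35B40, 46L54, 60B20.

\section{Introduction}

The \emph{free Fokker-Planck equation} for a family $(\mu_t)_{t\ge0}$ of probability measures on $\R$ is
\begin{equation}\label{FP}
\frac{\partial\mu_t}{\partial t}=\frac{\partial}{\partial x}\left[\mu_t\cdot\left(\frac12V'-H\mu_t\right)\right],
\end{equation}
where $H\mu(x)=\mathrm{p.v.}\int(x-y)^{-1}\,\dd\mu(y)$. Throughout this note,
\[
V(x)=\frac14x^4+\frac c2x^2 .
\]
The equation is meant in the weak sense: for smooth $\varphi$,
\begin{equation}\label{weak}
\frac{\dd}{\dd t}\int\varphi\,\dd\mu_t=\frac12B_{\mu_t}(\varphi')-\frac12\int V'\varphi'\,\dd\mu_t,
\end{equation}
where
\[
B_\mu(h)=\iint\frac{h(x)-h(y)}{x-y}\,\dd\mu(x)\dd\mu(y)
\]
and the quotient is equal to $h'(x)$ on the diagonal.

\subsection{Existence and uniqueness}

By a \emph{solution} we mean a weakly continuous family $(\mu_t)_{t\ge0}$, with supports bounded on bounded time intervals, which satisfies \eqref{weak} for all $\varphi\in\mathcal C^\infty(\R)$. Every compactly supported $\mu_0$ is the initial condition of such a family, namely the law of the norm-continuous free diffusion constructed by Biane and Speicher \cite[Theorem 3.1]{BS}. Uniqueness is due to Li, Li and Xie \cite[Theorem 1.3]{LLX}. These results give a meaning to the words ``the solution''. They play no other role here, since our argument applies to any solution in the above sense.

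\subsection{Earlier work on the long-time behaviour}

Equation \eqref{FP} is a granular media equation with logarithmic interaction. The usual approach to such equations (see \cite{CMV}) is through the dissipation of an entropy, which in this case is
\[
\Sigma_V(\mu)=\int V\,\dd\mu-\iint\log|x-y|\,\dd\mu(x)\dd\mu(y).
\]
The unique minimizer $\mu_V$ of $\Sigma_V$ is the \emph{equilibrium measure}. Convergence of $\mu_t$ to $\mu_V$ was proved in \cite{LLX} for convex potentials, and it can fail when the wells are deep \cite[Section 7.1]{BS}.

Donati-Martin, Groux and Ma\"ida \cite{DGM} established convergence for all $c\ge-2$, in two stages. They first obtain a stationary accumulation point, using the dissipation formula and the $L^\infty$ and $H^{1/2}$ estimates of \cite{BS}. They then identify it. The theory of critical measures \cite{KS,HKL} and Descartes' rule of signs show that its support is an interval. Muskhelishvili's inversion formula gives equations for the endpoints, and the non-symmetric solutions are excluded by minimizing a polynomial in two variables.

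Later, Mustapha \cite{M} obtained exponential rates for small $|c|$, under conditions on the initial measure. He also pointed out that uniform moment bounds lead to a simpler proof of the theorem of \cite{DGM}. He works with bounded densities and takes the dissipation inequality from \cite{BS}.

\subsection{Main result}

For $c\ge-2$, the measure $\mu_V$ has the density (see \cite[Example 3.2]{J})
\begin{equation}\label{muV}
\frac1\pi\left(\frac12x^2+b_0\right)\sqrt{a^2-x^2}\;\mathbf 1_{[-a,a]}(x),
\end{equation}
with $a^2=\frac23\big(\sqrt{c^2+12}-c\big)$ and $b_0=\frac13c+\frac16\sqrt{c^2+12}$. We write $W_p$ for the Wasserstein distance of order $p$.

\begin{Theorem}[\cite{DGM}]\label{theorem}
Let $c\ge-2$, and let $(\mu_t)_{t\ge0}$ be the solution of \eqref{FP} issued from a compactly supported probability measure $\mu_0$. Then, for every $p\ge1$,
\[
\lim_{t\to+\infty}W_p(\mu_t,\mu_V)=0 .
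\]
\end{Theorem}

We keep the two stages of \cite{DGM} and, like \cite{M}, we get compactness from moments. Each stage then rests on one observation.
\begin{itemize}
\item If $\log|x-y|$ is replaced by $\log|x-y+ie^{-t}|$, the entropy becomes smooth and still decreases, up to an integrable error. We therefore never need to know that $\mu_t$ has a density or a finite entropy.
\item The polynomial $R$ attached to a stationary measure has a factor $(z^2+sz+q)^2$ with $q\ge0$. This sign forces $s=0$ at once, so that no integral equation has to be solved and no non-symmetric case has to be examined.
\end{itemize}
Beyond calculus, the proof uses only the formulas of Cauchy, Poisson and Stieltjes, Prokhorov's theorem, and the description of $W_p$-convergence by moments.

Several ingredients are borrowed. The quadratic equation for the Stieltjes transform goes back to \cite{BIPZ}, and its positive solutions in the quartic case are also classified in \cite{KZ}. That non-real roots of $R$ are multiple is observed in \cite{HKL}, and the idea of counting its real roots comes from \cite{DGM}. Lemma \ref{smooth}\,(ii) is a smoothed form of the classical identity $3\int(H\rho)^2\rho=\pi^2\int\rho^3$. This identity and Poisson smoothing are both familiar from the theory of free Fisher information initiated in \cite{Voi}.

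Section \ref{tools} contains the three tools we need, Section \ref{proof} proves Theorem \ref{theorem}, and Section \ref{perspectives} comments on the scope of the argument.

\section{Moment and complex analysis tools}\label{tools}

Let $\C^+$ be the open upper half-plane. For $z\in\C^+$ and a probability measure $\mu$ on $\R$, put
\[
h_z(x)=\frac1{z-x},\qquad G_\mu(z)=\int h_z\,\dd\mu .
\]
Since $h_z(x)-h_z(y)=(x-y)h_z(x)h_z(y)$, we have
\begin{equation}\label{BG}
B_\mu(h_z)=G_\mu(z)^2 .
\end{equation}

\subsection{Moments of the solution}

\begin{Lemma}\label{moments}
Along a solution, each moment $m_n(t)=\int x^n\,\dd\mu_t$ is bounded on $[0,+\infty)$.
\end{Lemma}

\begin{proof}
It suffices to treat even $n\ge2$. Then $\frac{x^{n-1}-y^{n-1}}{x-y}\le(n-1)(x^{n-2}+y^{n-2})$, so \eqref{weak} gives
\[
m_n'+m_n\le\int\Big(x^n+\frac n2\big(2(n-1)x^{n-2}-cx^n-x^{n+2}\big)\Big)\,\dd\mu_t .
\]
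The integrand is bounded above by a constant $C_n$. Hence $m_n(t)\le\max(m_n(0),C_n)$.
\end{proof}

\subsection{The smoothed Hilbert transform}

Given a compactly supported probability measure $\mu$ and $\eps>0$, write $G_\mu(x+i\eps)=u(x)-iv(x)$, that is,
\begin{equation}\label{uv}
u(x)=\int\frac{x-y}{(x-y)^2+\eps^2}\,\dd\mu(y),\qquad v(x)=\int\frac{\eps}{(x-y)^2+\eps^2}\,\dd\mu(y).
\end{equation}
We denote by $\|\cdot\|$ the norm of $L^2(\mu)$.

\begin{Lemma}\label{smooth}
With this notation:
\begin{itemize}
\item[(i)] $B_\mu(u)=\|v\|^2-\|u\|^2$;
\item[(ii)] $\|v\|^2\ge3\|u\|^2$;
\item[(iii)] if $h$ is smooth and $\big|\frac{h(x)-h(y)}{x-y}\big|\le K(1+x^2+y^2)$ for all $x,y$, then
\[
\Big|B_\mu(h)-2\int hu\,\dd\mu\Big|\le K\eps\,\|1+2x^2\|\,\|v\| .
\]
\end{itemize}
\end{Lemma}

\begin{proof}
(i) We have $u=-\Reel\int h_{y+i\eps}\,\dd\mu(y)$. By linearity of $B_\mu$ and \eqref{BG},
\[
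B_\mu(u)=-\Reel\int G_\mu(y+i\eps)^2\,\dd\mu(y)=\int(v^2-u^2)\,\dd\mu .
\]

(ii) Let $\delta=\eps/2$ and $P(x)=\frac{\delta}{\pi(x^2+\delta^2)}$. Write $G_\mu(x+i\delta)=f(x)-ig(x)$, so that $g=\pi P*\mu$. The holomorphic functions $G_\mu$ and $G_\mu^2$ are bounded on $\{\Imag z\ge\delta\}$, so Poisson's formula gives
\[
u=P*f,\qquad v^2-u^2=P*(g^2-f^2).
\]
By Jensen's inequality $u^2\le P*f^2$, whence $v^2-3u^2\ge P*(g^2-3f^2)$. Integrating against $\mu$, we get
\[
\|v\|^2-3\|u\|^2\ge\frac1\pi\int_\R(g^2-3f^2)\,g\,\dd x=\frac1\pi\Imag\int_\R G_\mu(x+i\delta)^3\,\dd x .
\]
The last integral vanishes by Cauchy's theorem, because $G_\mu(z)^3=O(|z|^{-3})$ at infinity.

(iii) The kernel defining $u$ is antisymmetric, so
\[
B_\mu(h)-2\int hu\,\dd\mu=\iint\frac{h(x)-h(y)}{x-y}\,\frac{\eps^2}{(x-y)^2+\eps^2}\,\dd\mu(x)\dd\mu(y).
\]
The modulus of the right-hand side is at most $K\eps\int(1+2x^2)\,v\,\dd\mu$, and the Cauchy-Schwarz inequality concludes.
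\end{proof}

\subsection{Identification of stationary measures}

The next statement is the only place where $c\ge-2$ is used.

\begin{Proposition}\label{rigidity}
Let $c\ge-2$ and let $\mu$ be a probability measure on $\R$. Suppose that, for some $\alpha,\beta\in\R$ and all $z\in\C^+$,
\begin{equation}\label{R}
\big(V'(z)-2G_\mu(z)\big)^2=R(z):=z^6+2cz^4+(c^2-4)z^2+\alpha z+\beta .
\end{equation}
Then $\mu$ has the density \eqref{muV}.
\end{Proposition}

\begin{proof}
Apply the identity $2(\Imag w)^2=|w^2|-\Reel(w^2)$ to $w=(V'-2G_\mu)(x+i\eps)$. As $\eps\downarrow0$, it shows that $2|\Imag G_\mu(x+i\eps)|\to\sqrt{R_-(x)}$ locally uniformly, where $R_-=\max(-R,0)$. By Stieltjes inversion,
\begin{equation}\label{density}
\dd\mu(x)=\frac1{2\pi}\sqrt{R_-(x)}\,\dd x .
\end{equation}

We claim that $R$ is divisible by $(z^2+sz+q)^2$ for some $s\in\R$ and $q\ge0$.
\begin{itemize}
\item Suppose that $R$ has a root $\zeta\in\C^+$. This root is multiple, since $R$ is the square of a holomorphic function on $\C^+$. As $R$ is real, $\bar\zeta$ is a multiple root too, and we take $z^2+sz+q=(z-\zeta)(z-\bar\zeta)$.
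\item Otherwise all the roots of $R$ are real. By Rolle's theorem, so are those of $R'$ and of $R''=2(15z^4+12cz^2+c^2-4)$. Both roots of $15w^2+12cw+c^2-4$ are therefore non-negative. This gives $c\le0$ and $c^2\ge4$, so $c=-2$ and $0$ is a double root of $R''$. Now, if a polynomial $F$ has only real roots $x_j$, every multiple root of $F'$ is a root of $F$, because $(F'/F)'=-\sum_j(x-x_j)^{-2}$ has no real zero. Applying this to $R'$ and then to $R$, we find that $z^4$ divides $R$, and we take $s=q=0$.
\end{itemize}

Since $R$ has no term in $z^5$, the claim yields
\[
R(z)=(z^2+sz+q)^2\big((z-s)^2-r\big)
\]
for some real $r$. Moreover $r>0$, since $R$ takes negative values by \eqref{density}. The coefficient of $z^3$ in this product is $-2s(q+r)$, and it must vanish. As $q+r>0$, we get $s=0$.

The coefficients of $z^4$ and $z^2$ now give $2q-r=2c$ and $q^2-2qr=c^2-4$. Eliminating $q$ leaves $3r^2+4cr-16=0$, whose only positive root is $r=a^2$. Then $q=c+a^2/2=2b_0$, and \eqref{density} is exactly \eqref{muV}.
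\end{proof}

\section{Proof of Theorem \ref{theorem}}\label{proof}

We measure how far a probability measure $\mu$ with finite moments is from being stationary by
\begin{equation}\label{N1}
N_\mu(z)=B_\mu(h_z)-\int V'h_z\,\dd\mu,\qquad z\in\C^+ .
\end{equation}
By \eqref{BG} and the identity $(V'(z)-V'(x))h_z(x)=z^2+zx+x^2+c$,
\begin{equation}\label{N2}
N_\mu(z)=G_\mu(z)^2-V'(z)G_\mu(z)+z^2+z\int x\,\dd\mu+\int x^2\,\dd\mu+c .
\end{equation}
Completing the square, we see that \eqref{R} holds for some real $\alpha,\beta$ whenever $N_\mu\equiv0$. The plan is thus to prove that $N_{\mu_t}(z)\to0$, and to apply Proposition \ref{rigidity} to each accumulation point.

At time $t$, the symbols $u$, $v$ and $\|\cdot\|$ refer to $\mu=\mu_t$ and $\eps=e^{-t}$. The letter $C$ stands for constants independent of $t$, and Lemma \ref{moments} is used freely to bound the integrals of polynomials.

\begin{proof}[Proof of Theorem \ref{theorem}]
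\emph{Step 1: dissipation of the smoothed entropy.} Define
\begin{align*}
E(t)&=\int V\,\dd\mu_t-\iint\log|x-y+ie^{-t}|\,\dd\mu_t(x)\dd\mu_t(y),\\
D(t)&=\tfrac12\|2u-V'\|^2+\big(\|v\|^2-3\|u\|^2\big).
\end{align*}
The function $E$ is bounded below, since $\log|x-y+ie^{-t}|\le|x|+|y|$. Both terms of $D$ are non-negative by Lemma \ref{smooth}\,(ii). It follows that $2\|u\|\le\sqrt{2D}+\|V'\|$ and $\|v\|^2\le D+3\|u\|^2$, so that
\begin{equation}\label{vbound}
\|2u-V'\|\le\sqrt{2D},\qquad\|v\|\le C\big(1+\sqrt D\big).
\end{equation}

The kernel in $E$ is smooth, so we may differentiate $E$ by the product rule. Indeed, \eqref{weak} applied in each variable shows that the integral of a smooth kernel against $(\mu_{t'}-\mu_t)^{\otimes2}$ is $O(|t'-t|^2)$. The variation of $\mu_t$ contributes the right-hand side of \eqref{weak} with $\varphi'=V'-2u$, and the variation of $e^{-t}$ contributes $e^{-t}\int v\,\dd\mu_t$. With Lemma \ref{smooth}\,(i), this gives
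\begin{align*}
E'&=\frac12B_{\mu_t}(V')-\big(\|v\|^2-\|u\|^2\big)-\frac12\|V'\|^2+\int V'u\,\dd\mu_t+e^{-t}\int v\,\dd\mu_t\\
&=-D+\frac12\Big(B_{\mu_t}(V')-2\int V'u\,\dd\mu_t\Big)+e^{-t}\int v\,\dd\mu_t .
\end{align*}
By Lemma \ref{smooth}\,(iii) with $h=V'$, and then by \eqref{vbound},
\[
E'\le-D+Ce^{-t}\|v\|\le-\frac12D+Ce^{-t}.
\]
As $E$ is bounded below, we conclude that $\int_0^\infty D(t)\,\dd t<+\infty$.

\smallskip
\emph{Step 2: $N_{\mu_t}(z)$ tends to zero.} Fix $z\in\C^+$, on which $C$ may now depend. By \eqref{N1},
\[
N_{\mu_t}(z)=\int h_z\,(2u-V')\,\dd\mu_t+\Big(B_{\mu_t}(h_z)-2\int h_zu\,\dd\mu_t\Big).
\]
The function $h_z$ and its derivatives are bounded on $\R$. Hence Lemma \ref{smooth}\,(iii) and \eqref{vbound} give $|N_{\mu_t}(z)|\le C\big(\sqrt{D(t)}+e^{-t}\big)$, and $t\mapsto N_{\mu_t}(z)$ is square integrable on $[0,+\infty)$.

This function is also Lipschitz. Indeed, by \eqref{N2} it is a polynomial in $G_{\mu_t}(z)$, $m_1(t)$ and $m_2(t)$, which are bounded and, by \eqref{weak}, have bounded derivatives. A square integrable Lipschitz function tends to zero at infinity (Barb\u{a}lat's lemma): if its Lipschitz constant is $L$ and its modulus exceeds $2\eta$ at $t$, then its modulus exceeds $\eta$ on $[t,t+\eta/L]$. Thus $N_{\mu_t}(z)\to0$ as $t\to+\infty$.

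\smallskip
\emph{Step 3: conclusion.} By Lemma \ref{moments} and Prokhorov's theorem, every sequence of times tending to infinity has a subsequence along which $\mu_t$ converges weakly to a probability measure $\mu$, with convergence of all moments. Step 2 and \eqref{N2} show that $N_\mu\equiv0$ on $\C^+$, so $\mu=\mu_V$ by Proposition \ref{rigidity}. Therefore $\mu_t\to\mu_V$ weakly as $t\to+\infty$. Weak convergence, together with a uniform bound on a moment of order larger than $p$, implies convergence in $W_p$ \cite[Theorem 7.12]{Vil}.
\end{proof}

\begin{Remark}
Lemma \ref{smooth} and Step 1 are there to make the proof self-contained. They can be skipped by a reader willing to quote the formula
\[
\frac{\dd}{\dd t}\Sigma_V(\mu_t)=-\frac12\int(2H\mu_t-V')^2\,\dd\mu_t
\]
from \cite[Proposition 6.1]{BS}, together with the regularity of $\mu_t$ on which it rests. Indeed, one then has $N_{\mu_t}(z)=\int h_z\,(2H\mu_t-V')\,\dd\mu_t$, which is square integrable on $[1,+\infty)$ by the Cauchy-Schwarz inequality.
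\end{Remark}

\section{Perspectives}\label{perspectives}

\begin{itemize}
\item \emph{The range $c<-2$.} Steps 1 and 2 and formula \eqref{density} hold for every real $c$. Each accumulation point of $(\mu_t)$ thus has a density $\frac1{2\pi}\sqrt{R_-}$, with $R$ as in \eqref{R} and $\alpha=-4\int x\,\dd\mu$. If $\mu_0$ is symmetric, then so is $\mu_t$ by uniqueness, and $\alpha=0$. The total mass decreases strictly with $\beta$ as long as it is positive, so it determines $\beta$. For $c<-2$, the value $\beta=0$ gives the probability density $\frac1{2\pi}|x|\sqrt{(4-(x^2+c)^2)_+}$, which is that of the equilibrium measure. Symmetric solutions therefore converge to $\mu_V$ for every $c$. Our argument does not determine the limit of a non-symmetric solution when $c<-2$.

\item \emph{Rates.} The proof uses compactness and gives no speed of convergence. It would be interesting to know whether a quantitative form of Proposition \ref{rigidity} could extend the rates of \cite{M} to all $c>-2$.
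\end{itemize}

\end{document}
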